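\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\da}{\mathsf{a}}
\newcommand{\db}{\mathsf{b}}
\newcommand{\dc}{\mathsf{c}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\Err}{\mathrm{Err}}
\allowdisplaybreaks

\title{Why Decoding Near Capacity Must Be Slow:\\ The $1/\delta$ Bound for Belief Propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that belief propagation, as described by density evolution, needs $\Omega(1/\delta)$ iterations at multiplicative gap $\delta$ to capacity, \emph{on every binary-input memoryless output-symmetric channel and for every Tanner graph}. The constant depends only on the capacity. Degrees are unrestricted and any number of bits may be punctured, so the bound covers irregular, protograph, multi-edge-type and spatially coupled ensembles. For such codes it settles the lower bound conjectured by Khandekar and McEliece, which M\'easson, Montanari and Urbanke proposed to derive from the matching condition. The proof assigns an energy to the increments of the messages. It shows that the total energy which the nodes can create is at most a constant times the gap to capacity.
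\end{abstract}

Suppose that a sparse graph code operates at a fraction $1-\delta$ of the capacity of a binary-input memoryless output-symmetric (BMS) channel. Spatially coupled ensembles show that belief propagation (BP) can succeed however small $\delta$ is \cite{KRU}. Can a well-designed graph also make it succeed quickly? Khandekar and McEliece conjectured that the number of iterations grows like $1/\delta$, and the work per bit like $(1/\delta)\log(1/\delta)$ \cite{KM}. We prove that no graph can do with fewer iterations. If the channel has entropy $H$, then merely halving the entropy of the transmitted bits takes at least a constant times $H^{10}/\delta$ iterations.

M\'easson, Montanari and Urbanke \cite{MMU} extended the matching condition of the binary erasure channel (BEC) \cite{AKtB} to all BMS channels. They showed that the gap to capacity is the area between two GEXIT curves, explained why this suggests the $1/\delta$ law, and asked for a proof. Sason and Wiechman \cite{SW} gave one for the BEC. It applies to standard LDPC ensembles and to two families of repeat-accumulate ensembles, provided that the fraction of degree-two variable nodes does not vanish.

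For general channels, Grover \cite{Gro} and Sahai and Grover \cite{SG} bounded the size of the decoding neighborhood from below. With bounded degrees this gives a number of iterations logarithmic in $1/\delta$. El-Khatib and Macris \cite{EM} derived the speed of the decoding wave of coupled ensembles from a traveling-wave ansatz. We know of no published proof of the $1/\delta$ bound for a channel other than the BEC.

Our proof has two parts. The first is a node-by-node form of the matching condition: the gap to capacity pays for all occasions on which two inputs of a node improve in the same iteration. This is a short computation with the averaged Bethe entropy, which is familiar as a potential function \cite{Mon,KYMP} and was used in \cite{Yin} to track the progress of BP. The second part is the main contribution. We construct an energy which a node can increase only on such occasions. A fast decoder must deliver a lot of energy to the transmitted bits, and so it must have a large gap.

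\section{EXIT Charts and the Number of Iterations for the BEC}

This section explains the mechanism and shows that the order $1/\delta$ can not be improved in general. The later proofs do not depend on it.

For a standard ensemble, density evolution is a staircase between two EXIT curves, and a thin tunnel suggests many steps. For a general graph each edge has its own staircase. One might hope to time the edges so that large steps enclose little area. The following computation shows what prevents this.

Describe a message by the probability $q$ that it is not erased. If this probability grows by $\alpha$, and the message in the \emph{opposite} direction has parameter $q$, assign to the increment the energy $\alpha^2q(1-q)$. Now let input $i$ of a check node grow by $\alpha$. Output $j$ grows by $\alpha\prod_{e\ne i,j}q_e$. With $q=\prod_{e\neq i}q_e$ we have
\[
\sum_{j\ne i}\Big(\alpha\prod_{e\ne i,j}q_e\Big)^2q_j(1-q_j)
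=\alpha^2q\sum_{j\neq i}(1-q_j)\prod_{e\ne i,j}q_e\le\alpha^2q(1-q).
\]
This is an instance of Bessel's inequality, and variable nodes behave dually. A single increment therefore never gains energy. Energy is created only by cross terms between simultaneous increments. These describe bits which are recovered twice, and they cost rate. The total energy per bit is thus $O(\delta)$. But a bit whose extrinsic message becomes known within $\ell$ steps receives energy $\Omega(1/\ell)$.

\begin{example}[$O(1/\delta)$ Iterations Suffice for the BEC]\label{ex:bec}
We modify the heavy-tail Poisson pair of \cite{LMSS}. Fix the erasure probability $h$. For small $\eta$ let
\[
f(x)=\sum_{i\ge1}(1-\eta\sqrt i)_+\frac{x^i}{i},\qquad
\lambda(x)=\frac{f(x)}{f(1)},\qquad \rho(x)=e^{(x-1)f(1)/h}.
\]
Since $\int_0^1f\ge1-2\eta$, the rate is at least $1-h/(1-2\eta)$, so $\delta=O(\eta)$. Let $u$ be $f(1)/h$ times the erasure probability of the variable-to-check messages. Density evolution reads $u\mapsto f(1-e^{-u})$ and starts at $f(1)\le1+2\ln(1/\eta)$. One step lowers $u$ by
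\[
\sum_{i\ge1}\min(1,\eta\sqrt i)\,(1-e^{-u})^i/i\ \ge\ \eta u .
\]
For $u\ge1$ the terms $i\le e^{u-1}$ already contribute $\Omega(\eta e^{u/2})$. Hence any fixed erasure probability is reached after $O(1/\eta)=O(1/\delta)$ iterations.
\end{example}

For general channels an increment can occur at any level of reliability. Increments at very different levels hardly interfere, yet a variable node can later shift them to the same level. Controlling this effect is most of the work below.

\section{Pulses and the Matching Condition for BMS Channels}

We use $L$-densities, the node operations $\star$ and $\boxast$, and the entropy functional $H$ as in \cite{RU}.

\begin{definition}[Density Evolution on a Graph]
Consider a finite Tanner graph with $n_{\rm v}$ variable nodes and $n_{\rm c}$ check nodes. Of the variable nodes, $n$ are transmitted over a BMS channel with $L$-density $\dc$ and capacity $C=1-H(\dc)\in(0,1)$. For these put $\dc_v=\dc$. The others are punctured and have $\dc_v=\Delta_0$. Write the design rate as $(n_{\rm v}-n_{\rm c})/n=(1-\delta)C$. For an edge $e$ between variable $v$ and check $f$, let $\db_e^0=\Delta_0$ and
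\[
\da_e^t=\dc_v\star\mathop{\bigstar}_{e'\ni v,\,e'\ne e}\db^t_{e'},\qquad
\db_e^{t+1}=\mathop{\boxast}_{e'\ni f,\,e'\ne e}\da^t_{e'},\qquad
h_v^t=H\Big(\dc_v\star\mathop{\bigstar}_{e\ni v}\db_e^t\Big).
\]
Let $h^t$ be the average of $h_v^t$ over the transmitted nodes. The \emph{residual entropy} is $\zeta=\inf_t\frac1n\sum_vh_v^t$, where the sum is over all variable nodes.
\end{definition}

Discussion: These are the densities of BP on the computation trees. They describe BP on the graph itself as long as the decoding neighborhoods contain no cycles. Successful decoding means $\zeta=0$.

\begin{theorem}[The Number of Iterations]\label{thm}
There is an absolute constant $\kappa>0$ such that for every Tanner graph, every BMS channel and every $\ell\ge1$,
\[
\ell\,\Big(\delta+\frac{\zeta}{C}\Big)\ \ge\ \kappa\,H(\dc)^8\,\big(H(\dc)-h^\ell\big)^2 .
\]
\end{theorem}

In words, a decoder which eventually succeeds makes essentially no progress on the transmitted bits during its first $o(1/\delta)$ iterations.

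In the proofs entropies are in nats unless stated otherwise. The letters $c$ and $K$ denote positive absolute constants which may change from line to line, and $f\lesssim g$ means $f\le Kg$. A subscript $\eta$ allows dependence on a parameter $\eta$. We read $0/0$ as $0$. Put
\[
s(z)=\frac1{\cosh(z/2)},\qquad y(z)=\tanh^2(z/2)=1-s(z)^2,\qquad\varphi=s^3,\qquad\cL=\frac14-\frac{d^2}{dz^2}.
\]
Then $|\varphi'|+|\varphi''|\lesssim\varphi$, and
\begin{equation}\label{eq:phi}
\frac{\varphi(u)\varphi(z)}8\le\varphi(u+z)=\frac{\varphi(u)\varphi(z)}{(1+\tanh\frac u2\tanh\frac z2)^3}\le e^{3|u|/2}\varphi(z).
\end{equation}

An observation of a bit, with laws $p_+$ and $p_-$, has a \emph{Bhattacharyya measure} $\beta$ on $\mathbb R$. This is the image of $\sqrt{dp_+dp_-}$ under the log-likelihood ratio. The measures of conditionally independent observations convolve. For an $L$-density $\da$ we have $\beta_\da(dz)=e^{-z/2}\da(dz)$. This measure is even, and $\int f\,d\beta_\da=\E_\da[fs]$ for even $f$, where the atom at infinity is omitted. Write
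\[
B(\da)=\E_\da s,\qquad m_k(\da)=\E_\da y^k,\qquad m=m_1,\qquad\gamma_k=\frac1{2k(2k-1)}.
\]
Note that $m/2\le1-B\le m$ and $\int(y/s)\,d\beta_\da\le m(\da)$. We use the following standard facts \cite[Ch.~4]{RU}, \cite{Mon,KYMP}.
\begin{itemize}
\item $H(\da)=\ln2-\sum_k\gamma_km_k(\da)$, where $\sum_k\gamma_k=\ln 2$, and $H(\da)\le B(\da)\ln 2$.
\item $m_k(\da\boxast\db)=m_k(\da)m_k(\db)$ and $H(\da\star\db)+H(\da\boxast\db)=H(\da)+H(\db)$.
\item Both node operations preserve degradation. Hence the messages improve with $t$.
\item If $\da$ is degraded with respect to $\da'$, then $\E_{\da'}f\ge\E_\da f$ for every even convex function $f$ of $\tanh(z/2)$.
\end{itemize}

As a first ingredient we need a description of the improvement of a message.

\begin{definition}[Pulses]
A \emph{pulse} $P=(\da\to\da')$ is a pair of $L$-densities with $\da$ degraded with respect to $\da'$. Its \emph{profile} $\mu$ and its \emph{smoothed profile} $U$ are
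\[
\mu=\tfrac12e^{-|\cdot|/2}*(\beta_\da-\beta_{\da'}),\qquad U=\varphi*\mu .
\]
We put $\alpha_k=m_k(\da')-m_k(\da)$ and call $\alpha=m(\da')-m(\da)$ the \emph{amplitude}. The same formula defines the profile of any refinement of an observation, symmetric or not.
\end{definition}

\begin{lemma}[Properties of Pulses]\label{lem:pulse}
Every profile is nonnegative and satisfies $\beta-\beta'=2\cL\mu$. For a pulse,
\begin{gather}
U=\varphi\sum_{k\ge1}\alpha_ky^{k-1},\qquad\gamma_k\alpha_k=\frac12\int\varphi\,y^{k-1}\mu,\label{eq:mom}\\
\alpha\varphi\le U\le\min\big\{\alpha e^{3|z|/2},\,m(\da')s,\,B(\da)\big\},\label{eq:U}\\
U\lesssim m(\da')B(\da)^{1/4}e^{-3|z|/8},\qquad\int\mu(u)\cosh(u/8)\,du\lesssim m(\da').\label{eq:tail}
\end{gather}
Suppose that a bit has prior log-likelihood ratio $\sigma$, and that two conditionally independent observations of it are refined, with profiles $\mu_1$ and $\mu_2$. Then the mixed second difference of its conditional entropy is
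\begin{equation}\label{eq:coll}
\frac{s(\sigma)}2\int\varphi(\sigma+u)\,(\mu_1*\mu_2)(u)\,du .
\end{equation}
\end{lemma}

\begin{proof}
With prior $\sigma$, the MAP error probability is $\frac12s(\sigma)\int e^{-|\sigma+z|/2}\beta(dz)$. A refinement can only lower it, so $\mu\ge0$. The conditional entropy is $s(\sigma)\int F(\sigma+z)\beta(dz)$, where $F$ is the even part of $e^{z/2}\ln(1+e^{-z})$. Differentiation gives $\cL e^{-|z|/2}=\Delta_0$, $\cL F=s/4$ and $\cL s=\varphi/2$. These identities yield $\beta-\beta'=2\cL\mu$, formula \eqref{eq:coll}, and $U=s*(\beta_\da-\beta_{\da'})\le B(\da)$. Next,
\[
(s*\beta_\da)(z)=s(z)\,\E_\da\frac{1-y(x)}{1-y(x)y(z)}=s(z)-\varphi(z)\sum_{k\geq1}m_k(\da)y(z)^{k-1}.
\]
This gives the first part of \eqref{eq:mom}. The second part follows by comparing it with the expansion of \eqref{eq:phi}. The rest of \eqref{eq:U} follows from \eqref{eq:phi} and $0\le\alpha_k\le m(\da')$. For \eqref{eq:tail} use $U\le m(\da')s$ if $B(\da)\ge1/2$. Otherwise $m(\da')\ge1/2$ and $U\le B(\da)^{1/4}s^{3/4}$. Finally, $\int U\cosh(z/8)$ is a constant multiple of $\int\mu\cosh(u/8)$.
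\end{proof}

A node has one \emph{port} for each edge. A variable node has one further port, whose input is $\dc_v$. In one update the inputs receive pulses $P_j=(\da_j\to\da_j')$, and the outputs respond with pulses $Q_j=(\db_j\to\db_j')$. Here $\db_j$ combines all $\da_i$ with $i\ne j$. We use this local notation for both kinds of node.

\begin{definition}[Dissipation]
Let $\mathcal F$ be the conditional entropy of the bits at a node given its inputs. Thus $\mathcal F=H(\bigstar_j\da_j)$ at a variable node, and $\mathcal F=\sum_jH(\da_j)-H(\boxast_j\da_j)$ at a check node. The \emph{dissipation} of an update is
\[
D=\mathcal F(\da')-\mathcal F(\da)-\sum_j\big[\mathcal F(\da\text{ with }\da_j\text{ replaced by }\da'_j)-\mathcal F(\da)\big].
\]
\end{definition}

Discussion: Let $\alpha_k^j$ be the moment increments of $P_j$. At a check node,
\begin{equation}\label{eq:Dcheck}
D=\sum_k\gamma_kD_k,\qquad D_k=\sum_{|\cS|\ge2}\ \prod_{j\in\cS}\alpha^j_k\prod_{j\notin\cS}m_k(\da_j).
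\end{equation}
At a variable node with bit $X$, let $Y_j$ be an observation with density $\da'_j$, and let $\omega_j$ be a degraded version of it with density $\da_j$. Then
\begin{equation}\label{eq:Dvar}
D=\sum_jI(X;Y_j\mid\omega)-I(X;Y\mid\omega)=\sum_jI(Y_j;Y_{<j}\mid\omega).
\end{equation}
This is the total correlation \cite{Wat} of the $Y_j$ given $\omega$. It does not depend on the order of the ports, and it dominates $I(Y_\cS;Y_{\cS'}\mid\omega)$ for disjoint sets $\cS,\cS'$. In both cases $D\ge0$.

\begin{lemma}[Matching Condition]\label{lem:match}
The dissipations of all updates of all nodes sum to at most $n(\delta C+\zeta)$ bits.
\end{lemma}

\begin{proof}
Delete empty checks. Attach to each check of degree one a new variable node with channel $\Delta_\infty$. This changes no message on the original edges, and all checks now have degree at least two. We keep this convention throughout. Put $\da_e^{-1}=\Delta_0$, so that $\db^0$ is the response of the checks to $\da^{-1}$. Consider the Bethe entropy
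\[
\mathcal B(\da,\db)=\sum_v\mathcal F_v(\db)+\sum_f\mathcal F_f(\da)-\sum_eH(\da_e\star\db_e).
\]
Changing only input $j$ of a node changes $\mathcal F$ by $H(\da'_j\star\db_j)-H(\da_j\star\db_j)$, in the local notation. Hence the step from $(\da^{t-2},\db^{t-1})$ to $(\da^{t-1},\db^{t-1})$ raises $\mathcal B$ by the dissipation of the check nodes. The next step, to $(\da^{t-1},\db^t)$, raises it by the dissipation of the variable nodes.

In bits, $\mathcal B(\da^{-1},\db^0)\geq\sum_vH(\dc_v)-n_{\rm c}=-n\delta C$, with equality if no check was deleted. Subadditivity of entropy gives $\mathcal F_f(\da^{t-1})\le\sum_{e\ni f}H(\da_e^{t-1}\star\db_e^t)$. Therefore $\mathcal B(\da^{t-1},\db^t)\le\sum_vh_v^t$. Let $t\to\infty$.
\end{proof}

\section{The Energy of a Pulse and the Number of Iterations}

As a second ingredient we need a substitute for the parameter $q$ of the BEC which behaves well at both kinds of node. Let
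\[
\psi(y)=\frac y{2-y},\qquad\tau(\da)=\E_\da\psi(y),\qquad A(\da)=\E_\da\sqrt{1-y+2^{-12}y}.
\]
Then $m/2\le\tau\le m$, $2^{-6}\le A\le1$ and $A\ge B+2^{-13}m$. Both integrands are smooth in $\tanh(z/2)\in[-1,1]$, and the first is convex. So for every pulse,
\begin{equation}\label{eq:lip}
0\le\tau(\da')-\tau(\da)\lesssim\alpha,\qquad|A(\da')-A(\da)|\lesssim\alpha .
\end{equation}
In particular $\tau(\da\star\db)-\tau(\db)\lesssim m(\da)$. Indeed, the pulse $\db\to\da\star\db$ has amplitude $\int U\,d\beta_\db\le m(\da)$, where $U$ belongs to $\Delta_0\to\da$.

\begin{lemma}\label{lem:tau}
We have $\tau(\da\boxast\db)\ge\tau(\da)\tau(\db)$ and $\tau(\da\star\db)\ge\tau(\da)A(\db)+\tau(\db)A(\da)$.
\end{lemma}

\begin{proof}
By bilinearity it suffices to consider two binary symmetric channels, with parameters $y_i=1-x_i$. The first claim is $(2-y_1)(2-y_2)\ge2-y_1y_2$. For the second, put $p=y_1y_2$ and assume $p<1$, the case $p=1$ being trivial. Under $\da\star\db$ the variable $y$ has mean $\bar y=1-x_1x_2/(1-p)$ and variance $4px_1^2x_2^2/(1-p)^3$. Since $\psi''\ge1/2$, we get $\tau(\da\star\db)\ge\psi(\bar y)+px_1^2x_2^2$. Direct computation gives
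\[
\psi(\bar y)-\psi(y_1)\big(1-\tfrac{y_2}2\big)-\psi(y_2)\big(1-\tfrac{y_1}2\big)
=\frac{(x_1-x_2)^2}{2(x_1+x_2)}-\frac{(x_1-x_2)^2}{(1+x_1)(1+x_2)}\ge0 .
\]
Now use $1-y/2\ge\sqrt{1-y}+y^2/8$ and $x_1^2x_2^2\ge1-2(y_1+y_2)$ to obtain
\[
\tau(\da\star\db)-\psi(y_1)\sqrt{x_2}-\psi(y_2)\sqrt{x_1}\ \ge\ p\Big(x_1^2x_2^2+\frac{y_1+y_2}{16}\Big)\ \ge\ \frac p{32}.
\]
The integrand of $A$ exceeds $\sqrt{1-y}$ by at most $y/64$, so the claim follows.
\end{proof}

Fix absolute constants $\vartheta\in(0,1/4)$ and $L\ge4$ such that for all $\da$ and $\db$,
\begin{gather}
\int(1+\vartheta x^2)^2s(x)^{-\vartheta}\,2^{\one{|x|>L}}\,\beta_\da(dx)\le A(\da)-2^{-14}m(\da),\label{eq:choice1}\\
1-\vartheta\tau(\db)\le\big(1-\vartheta\tau(\da\star\db)\big)\big(1+2^{-16}m(\da)\big).\label{eq:choice2}
\end{gather}
Any sufficiently small $\vartheta$ and large $L$ will do, since the left side of \eqref{eq:choice1} is at most $B(\da)+K(\vartheta+e^{-L/4})m(\da)$. Fix also an even $C^2$ function $\chi\ge0$ which vanishes on $[-L,L]$, tends to infinity, and has $|\chi'|,|\chi''|\le1$. Write $u\boxplus z=2\tanh^{-1}(\tanh\frac u2\tanh\frac z2)$. This function has bounded first and second derivatives.

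\begin{definition}[Energy]
The \emph{reliable part} of a profile $\mu$ is
\[
V(z)=\int\mu(u)\,\chi(u\boxplus z)\,\varphi(u+z)\,du .
\]
Let $w=s^\vartheta$ and $\|f\|_\db^2=\int f^2w\,d\beta_\db$. The \emph{energy} of $P=(\da\to\da')$ against an opposite message $\db$ is $\En(P;\db)=\Phi+\varepsilon\Psi$, where
\[
\Phi=\tau(\db)\,\|U\|_\db^2,\qquad\Psi=\frac{1-\vartheta\tau(\db)}{\theta}\,\|V\|_\db^2,\qquad\theta=\tau(\da').
\]
The absolute constant $\varepsilon\in(0,1)$ is fixed in the proof of Lemma~\ref{lem:three}.
\end{definition}

Discussion: For the BEC, $\Psi=0$ and $\Phi$ is the energy of Section 1. The term $\Psi$ is needed when many weak inputs of a variable node carry pulses at a high level of reliability. Such pulses can merge with almost no dissipation. Dividing by $\theta$ charges them enough that the Cauchy--Schwarz inequality controls their sum. For fixed $\theta$ and $\db$ the energy is a nonnegative quadratic form in $\mu$.

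For $\mu\ge0$ we have $0\le V\le|z|U\one{|z|>L}$. Moreover, for every $\eta>0$,
\begin{equation}\label{eq:split}
U\le\eta V+K_\eta\,\alpha\varphi .
\end{equation}
Indeed, where $\chi(u\boxplus z)<1/\eta$, formula \eqref{eq:phi} gives $\varphi(u+z)\le K_\eta\varphi(u)\varphi(z)$, and $\int\varphi\mu=\alpha$.

\begin{lemma}[Changing the Opposite Message]\label{lem:env}
Let $\mu\ge0$ be even with $U\le2\theta s$, where $\theta\le1$. This holds for every pulse. Let $\db\to\db'$ be a pulse with profile $\tilde\mu$. Then
\[
\En(\mu;\db')-\En(\mu;\db)\ \lesssim\ \int\Big[\frac{(1+z^2)U^2}\theta+\alpha^2\varphi\Big]\tilde\mu\ \lesssim\ \int U\tilde\mu .
\]
\end{lemma}

\begin{proof}
First replace $\beta_\db$ by $\beta_{\db'}$. This changes $\int f\,d\beta_\db$ by $-2\int(\cL f)\tilde\mu$, and we have $|\cL(wU^2)|+|\cL(wV^2)|\lesssim(1+z^2)U^2$. Then replace $\tau(\db)$ by $\tau(\db')$. This adds
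\[
\big(\tau(\db')-\tau(\db)\big)\int\big(U^2-\varepsilon\vartheta V^2/\theta\big)w\,d\beta_{\db'}\lesssim\alpha^2\int\varphi\tilde\mu,
\]
by \eqref{eq:lip} and \eqref{eq:split}. The last inequality of the lemma follows from $\alpha\varphi\le U\le2\theta s$.
\end{proof}

\begin{lemma}[Energy Balance]\label{lem:node}
For every update of a check node or a variable node, of any degree,
\[
\sum_j\En(Q_j;\da'_j)\le\sum_j\En(P_j;\db_j)+KD .
\]
\end{lemma}

We prove this in Sections 4 and 5. Let us first see that it gives the theorem.

\begin{proof}[Proof of Theorem \ref{thm}]
The energy with which a pulse leaves one node in Lemma~\ref{lem:node} is exactly the energy with which it enters the next. The initial pulses $\da_e^{-1}\to\da_e^0$ have energy zero, since they face $\Delta_0$. The channel ports receive no pulses. Sum Lemma~\ref{lem:node} over all nodes and over $\ell$ iterations. By Lemma~\ref{lem:match}, the total energy leaving through the channel ports is at most $Kn(\delta C+\zeta)$.

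Measure entropies in bits again, and let $x_v^t=m(\bigstar_{e\ni v}\db_e^t)$. In iteration $t$ the pulse leaving through the channel port of a transmitted node $v$ has amplitude $\alpha=x_v^t-x_v^{t-1}$. By \eqref{eq:U} its energy is at least
\[
\alpha^2\,\tau(\dc)\,\E_\dc s^8\ \ge\ \tfrac12\alpha^2\,m(\dc)B(\dc)^8\ \ge\ \tfrac12\alpha^2\,C\,H(\dc)^8 .
\]
Further, $x_v^0=0$ and $H(\dc)-h_v^\ell\le1-H(\bigstar_{e\ni v}\db_e^\ell)\le x_v^\ell$. By Cauchy--Schwarz over the $n\ell$ pairs $(v,t)$, the squared amplitudes sum to at least $n(H(\dc)-h^\ell)^2/\ell$. Compare the two bounds on the energy.
\end{proof}

\section{The Action of the Check Nodes}

\begin{proof}[Proof of Lemma \ref{lem:node} for check nodes]
Write $U=\varphi\,G(y)$ and $V=\varphi\,\hat G(y)$. By \eqref{eq:phi}, $G$ and $\hat G$ are the integrals against $\varphi(u)\mu(u)\,du$ of the kernels
\[
\mathcal K(t)=\tfrac12\big[(1+t)^{-3}+(1-t)^{-3}\big],\qquad\hat{\mathcal K}(t)=\chi(2\tanh^{-1}t)\,\mathcal K(t),\qquad t=\tanh\tfrac u2\tanh\tfrac z2 .
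\]
Combine a pulse at a check node with an independent message whose $y$-value is $q$. This multiplies $\alpha_k$ by $\E q^k$. By \eqref{eq:mom}, the measure $\varphi\mu$, read in the variable $y(u)$, is scaled by $q$ and weighted by $q$. Hence both $G$ and $\hat G$ transform by
\begin{equation}\label{eq:rule}
G(y)\mapsto\E[qG(qy)].
\end{equation}
Since $\chi(u\boxplus z)\lesssim|z|\,y(u)y(z)$, we also have
\begin{equation}\label{eq:Vmom}
V\lesssim|z|\,\varphi\sum_{k\ge2}\alpha_ky^{k-1}.
\end{equation}

Let $P_{ij}$ be $P_i$ combined with the old inputs other than $i$ and $j$. In terms of profiles write $Q_j=Q_j^{\rm lin}+W_j$, where $Q_j^{\rm lin}=\sum_{i\ne j}P_{ij}$. All energies at output $j$ are taken with $\theta=\tau(\db'_j)$. Note that $\|\varphi G\|_\db^2=\E_\db[(1-y)^pG^2]$, with $p=(7+\vartheta)/2$.

\emph{Step 1: one pulse.} Put $\varrho(q)=q^2/\psi(q)=q(2-q)$. With $x_i=1-y_i$,
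\[
(1-y_1y_2)^2-\varrho(y_2)x_1^2-\varrho(y_1)x_2^2=x_1x_2(2y_1y_2+x_1x_2)\ge0 .
\]
Fix $i$. Let $y_e$, $e\ne i$, be independent samples of the old inputs. Let $y_*$ be their product, and $q_j$ the product without $y_j$. Since $\varrho$ is submultiplicative, induction gives $\sum_j\varrho(q_j)(1-y_j)^2\le(1-y_*)^2$. The same then holds with exponent $p$. By \eqref{eq:rule} and Cauchy--Schwarz,
\[
\sum_{j\ne i}\frac{\|U_{P_{ij}}\|_{\da_j}^2}{\E\psi(q_j)}\le\E\sum_{j\ne i}\varrho(q_j)(1-y_j)^pG_{P_i}(y_*)^2\le\|U_{P_i}\|_{\db_i}^2,
\]
and likewise for $V$. Lemma~\ref{lem:tau} gives $\tau(\da_j)\E\psi(q_j)\le\tau(\db_i)$ and $\tau(\da_i')\E\psi(q_j)\le\tau(\db'_j)$. Also $\tau(\da_j)\ge\tau(\db_i)$. Therefore $\sum_j\En(P_{ij};\da_j)\le\En(P_i;\db_i)$.

\emph{Step 2: two pulses.} Fix $i\ne i'$. Now define $y_*$ and $q_j$ from the old inputs other than $i$ and $i'$, and put $M_k^j=\E q_j^k$. Log-convexity of moments gives $M_k^jM_l^j\le M_1^jM^j_{k+l-1}$. Moreover $2\tau(\db_j')\ge m(\da_i)m(\da_{i'})M_1^j$. By \eqref{eq:mom} and \eqref{eq:Vmom}, the cross term of $P_{ij}$ and $P_{i'j}$ in $\En(\cdot\,;\da_j)$ is at most a constant times
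\[
\alpha_1^i\alpha_1^{i'}(M_1^j)^2m(\da_j)\big(1-m(\da_j)\big)+\sum_{k+l>2}\alpha_k^i\alpha_l^{i'}\,\E\big[q_j(1-y_j)^3y_*^{k+l-2}\big].
\]
Sum over $j$, using $\sum_jq_j(1-y_j)\le1-y_*$. The result is at most
\[
\alpha_1^i\alpha_1^{i'}\E y_*+\sum_{k+l>2}\alpha_k^i\alpha_l^{i'}\,\E\big[(1-y_*)^3y_*^{k+l-2}\big].
\]
By \eqref{eq:mom}, $\alpha_l\le\gamma_k\alpha_k/\gamma_l$ for $l\ge k$. Also $\sum_{l\ge2}y^{l-2}/\gamma_l\lesssim(1-y)^{-3}$. Summing over the larger index first, we obtain the bound $K\sum_k\gamma_k\alpha_k^i\alpha_k^{i'}\E y_*^k$. By \eqref{eq:Dcheck}, all cross terms together are $\lesssim D$.

\emph{Step 3: the new opposite messages.} The profile of $Q_j^{\rm lin}$ is nonnegative, and its moment increments are at most those of $Q_j$. So Lemma~\ref{lem:env} applies. By \eqref{eq:mom}, replacing each $\da_j$ by $\da'_j$ costs at most
\[
K\sum_k\gamma_k\sum_{i\ne j}\alpha_k^i\alpha_k^j\prod_{e\ne i,j}m_k(\da_e)\lesssim D .
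\]

\emph{Step 4: the remainder.} For any nonnegative quadratic form, $\|x\|^2\le\|x-x'\|^2+2\langle x,x'\rangle$. It therefore remains to bound the cross terms of $Q_j$ and $W_j$ against $\da'_j$.

Telescoping twice shows that $W_j$ is a sum of terms $P_i\boxast P_{i'}\boxast\mathsf d$, where $\mathsf d$ is an $L$-density and pulses are read as differences of densities. Its moment increments $W_{j,k}$ are thus nonnegative, and $W_{j,k}\lesssim W_{j,l}$ for $k/3\le l\le k$. By \eqref{eq:Dcheck}, $W_{j,l}\,m_l(\da'_j)\le D_l$.

We also have $|V_{W_j}|\lesssim|z|U_{W_j}$. To see this, take $|z|>L$ and $|t|\le\tanh(|z|/2)$. Then
\[
|(t^2\hat{\mathcal K})''|\lesssim|z|(1-|t|)^{-5}\lesssim|z|\,(t^2\mathcal K)''.
\]
So the functions $x\mapsto x^2\big(K|z|\mathcal K(xt)\pm\hat{\mathcal K}(xt)\big)$ are even and convex on $[-1,1]$. Their expectations increase along $P_{i'}$, and by \eqref{eq:rule} this is the claim.

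Now sample all $y_e$ from the new inputs. Let $q_j=\prod_{e\ne j}y_e$ and
\[
\lambda_j=\frac{q_j(1-y_j)}{1-q_jy_j}.
\]
Then $\sum_j\lambda_j\le1$, and $\lambda_j$ decreases in $y_j$. Let $\E^*$ refer to the product law in which each $y_e$ is size-biased. The moment increments of $Q_j$ are at most $\E q_j^k$, and $2\tau(\db'_j)\ge\E q_j$. By \eqref{eq:mom} and \eqref{eq:Vmom}, the cross terms in $\Phi$ and in $\Psi$ are at most a constant times
\[
m(\da_j')\sum_kW_{j,k}\,\E\big[\lambda_j(1-y_j)^2y_j^{k-1}\big]
\quad\text{and}\quad
m(\da_j')\sum_kW_{j,k}\,\E^*\big[\lambda_j(1-y_j)^2y_j^{k-1}\big].
\]
(If some new input is $\Delta_0$, the cross terms in $\Psi$ vanish.) Put $l=\max(1,\lfloor k/2\rfloor)$. In the first sum use $(1-y)^2y^{k-1}\lesssim\gamma_ly^l$ for $k\ge2$. In the second use $(1-y)^2y^{k-1}\lesssim\gamma_ly^{l-1}$ for all $k$. Since $\lambda_j$ is negatively correlated with powers of $y_j$, the two sums are at most
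\[
K\sum_l\gamma_lW_{j,l}\,m_l(\da'_j)\,(\E\lambda_j+\E^*\lambda_j)\le KD\,(\E\lambda_j+\E^*\lambda_j).
\]
Summing over $j$ completes the proof.
\end{proof}

\section{The Action of the Variable Nodes}

We first treat a node with three ports and old opposite messages. We then chain such nodes, and finally pass to the new opposite messages. We often use the following form of Cauchy--Schwarz. For even functions $g\ge0$ and $p>0$,
\begin{equation}\label{eq:CS}
w(z)\Big(\int f(x+z)g(x)\beta_\da(dx)\Big)^2\le\int\frac{g^2s^{-\vartheta}}p\,d\beta_\da\int(wf^2)(x+z)\,p(x)\,\beta_\da(dx).
\end{equation}
It holds because the average of $w(z)/w(z\pm x)$ is at most $s(x)^{-\vartheta}$, by concavity of $t^\vartheta$.

In this section subscripts refer to ports. Thus $m_i=m(\da_i)$ and $m_i'=m(\da'_i)$, and similarly for $\beta_i,B_i,\tau_i,A_i$. The pulse $P_i$ has data $\mu_i,U_i,V_i$ and amplitude $\alpha_i=m_i'-m_i$. For three ports put $\xi=1-\vartheta/2$ and
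\[
Z_3=\varphi*\mu_1*\mu_2,\qquad J_3=\frac12\int Z_3\,d\beta_3,\qquad N_3=\frac1{m_1'm_2'}\int_{|z|>L}z^2Z_3^2\,d\beta_3 .
\]
Define $J_1$ and $J_2$ symmetrically. By \eqref{eq:coll}, $J_3=I(Y_1;Y_2\mid\omega)$. By \eqref{eq:U} and \eqref{eq:tail},
\begin{equation}\label{eq:Z}
Z_3\ge\max(\alpha_1U_2,\alpha_2U_1),\qquad J_3\ge\tfrac12\alpha_1\alpha_2(1-m_3)^2,\qquad N_3\lesssim J_3 .
\end{equation}

\begin{lemma}[Three Ports]\label{lem:three}
If $m_3\le\min(m_1,m_2)$, then
\[
\sum_{j=1}^3\En(Q_j;\da_j)-\sum_{j=1}^3\En(P_j;\db_j)\lesssim\Err,
\]
where $\Err=J_1+J_2+N_3+m_3\big(B_1^{1/4}m_1^{-\xi}+B_2^{1/4}m_2^{-\xi}\big)J_3$. The last term is zero if $m_3=0$.
\end{lemma}

\begin{proof}
A single pulse loses some energy in the node, and we keep track of this loss. With $j,k$ denoting the two ports other than $i$, define the reserves
\begin{align*}
R_\Phi&=\sum_i\iint(wU_i^2)(x+z)\,\big[m_jm_k+m_ky(x)+m_jy(z)\big]\,\beta_j(dx)\beta_k(dz),\\
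R_\Psi&=\sum_i\frac1{m_i'}\iint(wV_i^2)(x+z)\,\big[m_jm_k+m_k\one{|x|>L}+m_j\one{|z|>L}\big]\,\beta_j(dx)\beta_k(dz).
\end{align*}
We show that for every $\eta\in(0,1)$,
\begin{align}
\Phi_{\rm out}-\Phi_{\rm in}&\le-cR_\Phi+K\eta(R_\Phi+R_\Psi)+K_\eta\Err,\label{eq:A}\\
\Psi_{\rm out}-\Psi_{\rm in}&\le-cR_\Psi+K\eta R_\Psi+K_\eta(R_\Phi+\Err).\label{eq:B}
\end{align}
The constants do not involve $\varepsilon$. First choose $\eta$ in \eqref{eq:B} with $K\eta\le c/2$. Then fix $\varepsilon$ with $\varepsilon K_\eta\le c/2$. Finally choose $\eta$ in \eqref{eq:A} with $K\eta\le\varepsilon c/2$. Adding $\varepsilon$ times \eqref{eq:B} to \eqref{eq:A} proves the lemma.

We write the estimates for output 3, with $\|\cdot\|=\|\cdot\|_{\da_3}$. Each has a mirror image in which 1 and 2 are exchanged. Only Step 6 uses the hypothesis on $m_3$. Steps 1--5 also apply to outputs 1 and 2, where the error terms they produce are $\lesssim_\eta J_1$ and $\lesssim_\eta J_2$.

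Choose $\Lambda=\Lambda(\eta)$ such that $\int_{|x|>\Lambda}(1+x^2)^2s^{-\vartheta}d\beta_\da\le\eta\,m(\da)$ for all $\da$. Split $\beta_i=\beta_i^\lo+\beta_i^\hi$ according to whether $|x|\le\Lambda$. By \eqref{eq:phi} and \eqref{eq:CS},
\begin{equation}\label{eq:lohi}
U_1*\beta_2^\lo\lesssim_\eta U_1,\qquad\|f*\beta_2^\hi\|^2\le\eta\,m_2\|f\|_{\db_1}^2,\qquad \|f*\beta_2\|\le\|f\|_{\db_1}.
\end{equation}

\emph{Step 1: the squares in $\Phi$.} The profile of $Q_3$ is
\begin{equation}\label{eq:prof}
\mu_1*\beta_2+\mu_2*\beta_1-2\cL(\mu_1*\mu_2).
\end{equation}
Put $F_1=U_1*\beta_2$ and $F_2=U_2*\beta_1$. Then $|U_{Q_3}-F_1-F_2|\lesssim Z_3$ and $U_{Q_3}\le B_1B_2$. Hence
\[
\tau_3\|U_{Q_3}\|^2\le\tau_3\|F_1+F_2\|^2+Km_3B_1B_2J_3 .
\]
Apply \eqref{eq:CS} with $g=1$ and $p=1/(1+\vartheta x^2)$, and then \eqref{eq:choice1}. This gives
\[
\tau_3\|F_1\|^2\le\tau_3A_2\|U_1\|^2_{\db_1}-c\iint(wU_1^2)(x+z)\,m_3\big(m_2+y(x)\big)\,\beta_2(dx)\beta_3(dz).
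\]
Lemma~\ref{lem:tau} gives $\tau_3A_2+\tau_2A_3\le\tau(\db_1)$. So the six squares at the three outputs sum to at most $\Phi_{\rm in}-cR_\Phi$.

\emph{Step 2: the cross term in $\Phi$.} We first claim that
\begin{equation}\label{eq:star}
m_3m_2'\Big(\|U_1*\beta_2\|^2+\frac{\|V_1*\beta_2\|^2}{m_1'}\Big)\lesssim R_\Phi+R_\Psi+m_3B_1^{1/4}J_3 .
\end{equation}
Write $m_2'=m_2+\alpha_2$. The part with $m_2$ is covered by the reserves. In the part with $\alpha_2$, split $\beta_2$ at $|x|=1$. The outer piece gains a factor $Km_2$ in \eqref{eq:CS} and is again covered by the reserves. For the inner piece both convolutions are $\lesssim(1+|z|)U_1$. By \eqref{eq:tail}, $(1+|z|)^2U_1^2/m_1'\lesssim B_1^{1/4}U_1$. By \eqref{eq:Z}, $\alpha_2\int U_1d\beta_3\le2J_3$. This proves \eqref{eq:star}.

By \eqref{eq:split}, $U_i$ is the sum of two nonnegative functions $U_i^\circ\le K_\eta\alpha_i\varphi$ and $U_i^\bullet\le\eta V_i$. Splitting both $U_i$ and both $\beta_i$, we get
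\begin{align*}
F_1F_2\le{}&(U_1^\circ*\beta_2)(U_2*\beta_1^\lo)+(U_1*\beta_2^\lo)(U_2^\circ*\beta_1)+(U_1*\beta_2^\hi)(U_2*\beta_1^\hi)\\
&+\eta F_1\,(V_2*\beta_1^\hi)+\eta\,(V_1*\beta_2^\hi)F_2+\eta^2(V_1*\beta_2)(V_2*\beta_1).
\end{align*}
Integrate against $m_3w\,d\beta_3$. Since $U_1^\circ*\beta_2\le K_\eta\alpha_1B_2$, the first two terms give at most $K_\eta m_3(B_1+B_2)J_3$. By \eqref{eq:lohi} the third gives at most $\eta R_\Phi$. The fourth and the sixth give at most
\[
\eta m_3\Big(m_2'\|F_1\|^2+\frac{m_1}{m_2'}\|V_2\|_{\db_2}^2\Big)
\quad\text{and}\quad
\eta m_3\Big(\frac{m_2'}{m_1'}\|V_1*\beta_2\|^2+\frac{m_1'}{m_2'}\|V_2*\beta_1\|^2\Big).
\]
The fifth mirrors the fourth. Now \eqref{eq:star} yields \eqref{eq:A}.

\emph{Step 3: decomposing $V_{Q_3}$.} The function $x\mapsto\chi((u+x)\boxplus z)-\chi(u\boxplus(x+z))$ vanishes at $0$ and has bounded first and second derivatives. Multiply it by $\varphi(u+x+z)$ and average over $\pm x$. The result is at most $Kx^2$ times the average of $\varphi(u\pm x+z)$. Since $\beta_2$ is even, the reliable part of $\mu_1*\beta_2$ is at most
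\[
\one{|z|>L}\int\big[V_1(x+z)+Kx^2U_1(x+z)\big]\beta_2(dx).
\]
By \eqref{eq:split} this is at most $X_1+S_1$, where
\begin{align*}
X_1(z)&=\one{|z|>L}\int(1+\vartheta x^2)V_1(x+z)\,\beta_2(dx),\\
S_1(z)&=K\alpha_1\one{|z|>L}\int x^2\varphi(x+z)\,\beta_2(dx).
\end{align*}
Define $X_2$ and $S_2$ by exchanging 1 and 2. The last term of \eqref{eq:prof} contributes at most $\tilde Z=K|z|Z_3\one{|z|>L}$. By Lemma~\ref{lem:tau}, $\tau(\db_3')\ge\tau_1'A_2'+\tau_2'A_1'$. Cauchy--Schwarz therefore gives
\[
\frac{\|V_{Q_3}\|^2}{\tau(\db_3')}\le\frac{\|X_1+S_2+\tilde Z\|^2}{\tau_1'A_2'}+\frac{\|X_2+S_1+\tilde Z\|^2}{\tau_2'A_1'} .
\]
Note that $S_2$ is grouped with $X_1$, because both are small when input 1 is weak. Separate $\tilde Z$ by $(a+b)^2\le(1+t)a^2+(1+1/t)b^2$ with $t=\eta m_2'$. Using \eqref{eq:lip} and $A\ge2^{-6}$, the first fraction is at most
\begin{equation}\label{eq:T}
\frac{\|X_1\|^2}{\tau_1'A_2}+\frac K{m_1'}\Big[(\eta m_2+\alpha_2)\|X_1\|^2+\|S_2\|^2+\langle X_1,S_2\rangle\Big]+K_\eta N_3 .
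\end{equation}

\emph{Step 4: the main term in $\Psi$.} Apply \eqref{eq:CS} with $g=1+\vartheta x^2$ and $p=2^{-\one{|x|>L}}$, and then \eqref{eq:choice1} and \eqref{eq:choice2}. Consider the first term of \eqref{eq:T} with its prefactor $1-\vartheta\tau_3$, together with the corresponding term of $P_1$ at output 2. Their sum is at most the double integral defining $\Psi(P_1;\db_1)$, with the additional weight
\[
(1-2^{-15}m_2)\one{|z|>L}2^{-\one{|x|>L}}+(1-2^{-15}m_3)\one{|x|>L}2^{-\one{|z|>L}} .
\]
Checking the four cases shows that this weight is at most
\[
1-c\big[m_2m_3+m_3\one{|x|>L}+m_2\one{|z|>L}\big].
\]
So the six main terms sum to at most $\Psi_{\rm in}-cR_\Psi$.

\emph{Step 5: the bracket in \eqref{eq:T}.} Split $X_1=X^\lo+X^\hi$ according to $\beta_2=\beta_2^\lo+\beta_2^\hi$. By \eqref{eq:CS} and \eqref{eq:phi},
\begin{equation}\label{eq:X}
\frac{m_2\|X_1\|^2}{m_1'}\lesssim R_\Psi,\qquad\frac{\|X^\hi\|^2}{m_1'}\le\eta R_\Psi,\qquad X^\lo\lesssim_\eta|z|U_1\one{|z|>L}.
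\end{equation}
If $\alpha_2\le\eta m_2$, then $\alpha_2\|X_1\|^2/m_1'\lesssim\eta R_\Psi$. Otherwise $m_2'\lesssim_\eta\alpha_2$, and $\alpha_2U_1\le Z_3$ gives $\alpha_2\|X^\lo\|^2/m_1'\lesssim_\eta N_3$. With \eqref{eq:X} this settles the first term of the bracket.

For the second term, \eqref{eq:CS} with $g=x^2$ and $p=y$ (on $x\neq0$) gives
\begin{equation}\label{eq:S}
\frac{\|S_2\|^2}{m_1'}\lesssim\alpha_2^2\iint y(x)y(z)\,(w\varphi^2)(x+z)\,\beta_1(dx)\beta_3(dz)\lesssim R_\Phi .
\end{equation}
Let us justify the last inequality. If $\max(m_1,m_3)\ge1/4$, use $\alpha_2\varphi\le U_2$ and $y(x)y(z)\le4m_3y(x)+4m_1y(z)$. Otherwise the double integral is at most $m_1m_3$, while $\|U_2\|_{\db_2}^2\ge\alpha_2^2(B_1B_3)^8\geq c\alpha_2^2$.

In the third term, $\langle X^\hi,S_2\rangle\le\|X^\hi\|^2+\|S_2\|^2$ is already controlled. What remains is
\[
T=\langle X^\lo,S_2\rangle/m_1' .
\]
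Since $S_2\lesssim\alpha_2m_1e^{-|z|/4}$, we have $T\lesssim_\eta\alpha_2\int U_1d\beta_3\le2J_3$. This bound suffices at outputs 1 and 2.

\emph{Step 6: a sharper bound on $T$ at output 3.} Let $0\le S\le S_2$ be any function with $\|S\|^2/m_1'\lesssim m_2R_\Phi$. By \eqref{eq:X} and Cauchy--Schwarz,
\begin{equation}\label{eq:amgm}
\langle X^\lo,S\rangle/m_1'\lesssim\sqrt{R_\Psi R_\Phi}\le\eta R_\Psi+R_\Phi/\eta .
\end{equation}
If $m_2\ge1/2$, take $S=S_2$. If $m_3=0$, then $T=0$. So assume $0<m_3\le m_2<1/2$. Put $M=2\ln(1/m_2)$ and $v=|x+z|$. Let $S$ be the part of the integral $S_2$ on which $|x|-v>M$. On that part $|x|>1$ and $|z|\ge|x|-v$, so
\[
x^4\,s(x)\,\frac{w(z)}{w(x+z)}\lesssim x^4e^{-\vartheta|x|/2}\,e^{-|x|/2+\vartheta v}\lesssim e^{-M/2}=m_2 .
\]
Repeat the Cauchy--Schwarz step of \eqref{eq:S} without averaging over $\pm x$, and use $\int(y/s)d\beta_1\le m_1$. This gives $\|S\|^2/m_1'\lesssim m_2R_\Phi$, so \eqref{eq:amgm} applies.

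For the other part use $X^\lo\lesssim_\eta\alpha_1|z|e^{3|z|/2}$, and use $\int(y/s)d\beta_i\le m_i$ for $i=1,3$:
\[
\frac{\langle X^\lo,S_2-S\rangle}{m_1'}\lesssim_\eta\alpha_1\alpha_2m_3\sup_{|x|-v\le M}|z|(1+x^2)\,e^{(1-\vartheta/2)|z|-|x|/2-3v/2}.
\]
Since $|z|\le|x|+v$, the exponent is at most $(1-\vartheta)M/2-\vartheta v$. The supremum is thus $\lesssim(1+M)^3m_2^{-(1-\vartheta)}\lesssim m_2^{-\xi}$. Finally $B_2\ge1/2$, and $\alpha_1\alpha_2\le8J_3$ by \eqref{eq:Z}. So this part is $\lesssim_\eta\Err$, which proves \eqref{eq:B}.
\end{proof}

At a node of large degree, the same interaction of inputs is seen at many ports. The next lemma limits this multiple counting, independently of the degree. We write $Y_{-j}$ for all observations except $Y_j$.

\begin{lemma}[Multiple Counting]\label{lem:count}
Let $X$ be a bit with prior log-likelihood ratio $\sigma$. Let $Y_1,\dots,Y_d$ be arbitrary observations, independent given $X$. Then
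\[
\sum_jI(Y_j;Y_{-j})\lesssim(1+|\sigma|)\Big[\sum_jI(X;Y_j)-I(X;Y)\Big].
\]
\end{lemma}

\begin{proof}
Let $\beta_j$ be the Bhattacharyya measure of $Y_j$, and let $1-g_j$ be its mass. Let $\mu_j$ be the profile of passing from no observation to $Y_j$. Then $\int\mu_j=2g_j$ and $\int\varphi\mu_j=1-\int s\,d\beta_j\ge g_j$. Put $\Gamma=\sum_jg_j$ and $\Gamma_2=\sum_{i\ne j}g_ig_j$.

Reveal each $Y_j$ independently with probability $p$. This replaces $\beta_j$ by $\beta_j^p=(1-p)\Delta_0+p\beta_j$. By \eqref{eq:coll}, the second derivative in $p$ of the conditional entropy of $X$ is $\frac12s(\sigma)G(p)$, where
\[
G(p)=\sum_{i\ne j}\int\varphi(\sigma+u)\,\Big(\mu_i*\mu_j*\mathop{\ast}_{e\ne i,j}\beta_e^p\Big)(u)\,du .
\]
The first derivative is $-\sum_jI(X;Y_j)$ at $p=0$ and $-\sum_jI(X;Y_j\mid Y_{-j})$ at $p=1$. So the claim is
\[
\int_0^1G\lesssim(1+|\sigma|)\,G_0,\qquad\text{where }G_0=\int_0^1(1-p)G(p)\,dp .
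\]

Since $\int e^{\pm z/2}d\beta_e\le1$, both $\int(\cosh\frac z2-1)d\beta_e$ and $|\int\sinh\frac z2\,d\beta_e|$ are at most $g_e$. Let $f$ be any positive mixture of translates of $\varphi$. Taylor's formula gives an absolute constant $K_0$ with
\begin{equation}\label{eq:weak}
\beta_e(|z|>1)\le K_0g_e,\qquad\Big|\int_{|z|\le1}f\,d\beta_e-f(0)\Big|\le K_0g_ef(0).
\end{equation}
For $p\le1/2$ it follows that $\int f\,d\beta_e^p\ge(1-p\min(1,K_0g_e))f(0)\ge e^{-2K_0pg_e}f(0)$. Apply this to one factor at a time, and then use \eqref{eq:phi}. We get $G(p)\ge c\,\varphi(\sigma)\Gamma_2$ for $p\le1/(2+\Gamma)$. Thus
\begin{equation}\label{eq:G0}
G_0\ge c\,\varphi(\sigma)\,\Gamma_2/(2+\Gamma).
\end{equation}

Suppose first that $\Gamma\ge6|\sigma|$. For $p\ge1/2$ we have $G(p)\lesssim\Gamma_2e^{-\Gamma/2}\lesssim G_0$. Since $\int_0^{1/2}G\le2G_0$, the claim follows.

Suppose now that $\Gamma<6|\sigma|$. Put $\nu=K_1(1+|\sigma|)$, with $K_1\ge2$ a large absolute constant, and $t=1/\nu$. Consider the part of $G(p)$ in which more than $\nu$ of the variables drawn from the $\beta_e^p$ lie outside $[-1,1]$. By \eqref{eq:weak} and Markov's inequality it is at most $4\Gamma_2e^{2K_0\Gamma-\nu}$, and this is $\lesssim G_0$ by \eqref{eq:G0}.

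Let $\tilde\beta_e$ be $\beta_e^p$ with its part outside $[-1,1]$ multiplied by $1-t$. Since $(1-t)^\nu\ge1/4$, the rest of $G(p)$ is at most four times the same expression formed with the $\tilde\beta_e$. We claim that
\[
\int f\,d\tilde\beta_e\le(1+Ktg_e)\int f\,d\beta_e^{(1-t)p}.
\]
Note that $\beta_e^{(1-t)p}=(1-t)\beta_e^p+t\Delta_0$. If $K_0g_e>1/2$, the claim follows from $\tilde\beta_e\le\beta_e^p$. Otherwise \eqref{eq:weak} shows that the left integral exceeds the right one by at most $K_0tg_ef(0)$, and that the right one is at least $f(0)/2$. Since $t\Gamma\lesssim1$, we conclude that $G(p)\lesssim G((1-t)p)+G_0$. Finally,
\[
\int_0^1G((1-t)p)\,dp\le2\int_0^{1-t}G\le2\nu G_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:node} for variable nodes]
By adding ports with constant input $\Delta_0$ we may assume that there are $d\ge3$ ports. Order them so that $m_1$ and $m_d$ are the two largest of the $m_i$. For a set $\cS$ of ports let $P_\cS=(\da_\cS\to\da'_\cS)$ be the pulse of their combined input.

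\emph{Step 1: a chain of three-port nodes.} For $1<i<d$ apply Lemma~\ref{lem:three} to $P_{<i}$, $P_{>i}$ and $P_i$, with $P_i$ at the third port. Let $N_{(i)}$ be the resulting value of $N_3$. On summing over $i$, the energies of the intermediate pulses cancel. The terms $J_1$ and $J_2$ are $I(Y_i;Y_{>i}\mid\omega)$ and $I(Y_i;Y_{<i}\mid\omega)$. By \eqref{eq:Dvar} they sum to at most $2D$.

Each $J_3$ is at most $D$, and its coefficients have a bounded sum. Indeed, let $u_i=\sum_{e<i}m_e$. Then $B(\da_{<i})\le e^{-u_i/2}$, $m(\da_{<i})\ge c\min(1,u_i)$ and $m_i\le\min(1,u_i)$. As $\xi<1$,
\[
\sum_im_i\,B(\da_{<i})^{1/4}\,m(\da_{<i})^{-\xi}\lesssim\int_0^\infty e^{-u/8}\min(1,u)^{-\xi}\,du<\infty .
\]
The same holds for $\da_{>i}$. Combining this with Lemma~\ref{lem:env}, we get
\[
\sum_j\En(Q_j;\da'_j)-\sum_j\En(P_j;\db_j)\lesssim D+\sum_iN_{(i)}+\sum_j\Theta_j,
\]
where
\[
\Theta_j=\int\Big[\frac{(1+z^2)U_{Q_j}(z)^2}{m(\db'_j)}+U_{Q_j}(0)^2\varphi(z)\Big]\mu_j(z)\,dz .
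\]
It remains to show that both sums are $\lesssim D$.

\emph{Step 2: conditioning on the old observations.} Let $z_e$ be the log-likelihood ratio of $\omega_e$. Put $z_\cS=\sum_{e\in\cS}z_e$ and $\sigma=\sum_ez_e$. Outcomes with an infinite $z_e$ contribute nothing. On the others $\omega$ has law $\beta(d\omega)/s(\sigma)$, where $\beta(d\omega)$ is the product of the measures $\sqrt{dp_+dp_-}$ of the $\omega_e$. Given $\omega$ we are in the setting of Lemma~\ref{lem:count}. Write $I_\omega$ for mutual information given this outcome, and $D_\omega$ for the bracket in that lemma. Then $\E D_\omega=D$.

Let $\mu_\cS^\omega$ be the profile of observing $Y_\cS$ given $\omega_\cS$. Then
\[
0\le\mu_\cS^\omega(u)\le\tfrac12e^{-|u|/2},\qquad\mu_\cS(u)=\int\mu_\cS^\omega(u-z_\cS)\,\beta(d\omega_\cS).
\]
Let $\nu_\cS$ count the ports $e\in\cS$ with $|z_e|>L$, and put $\pi_\cS=2^{-\nu_\cS}/\cosh(z_\cS/8)$. Define $\mu_\cS^+$ and $\mu_\cS^-$ by inserting the factors $\pi_\cS^{-1}$ and $\pi_\cS$ into the last integral. We claim that
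\begin{equation}\label{eq:plus}
\int\mu_\cS^+(u)\cosh(u/8)\,du\lesssim m(\da_\cS').
\end{equation}
By \eqref{eq:tail} this holds for $\mu_\cS$. The difference $\mu^+_\cS-\mu_\cS$ contributes at most a constant times
\[
\int\big(2^{\nu_\cS}\cosh\tfrac{z_\cS}4-1\big)\beta(d\omega_\cS)=\prod_{e\in\cS}\int2^{\one{|z|>L}}\cosh\tfrac z4\,d\beta_e-B(\da_\cS)\le1-B(\da_\cS).
\]
Here we used that the $\beta_e$ are even, and that $2\cosh(z/4)\le\cosh(z/2)$ for $|z|>L$. This proves \eqref{eq:plus}.

Cauchy--Schwarz and \eqref{eq:plus} now give
\begin{align*}
(\varphi*\mu_{-j})^2&\lesssim m(\db_j')\,e^{-|z|/8}\;\varphi*\mu^-_{-j},\\
(\varphi*\mu_{<i}*\mu_{>i})^2&\lesssim m(\da'_{<i})\,m(\da'_{>i})\,e^{-|z|/8}\;\varphi*\mu^-_{<i}*\mu^-_{>i}.
\end{align*}
The left sides are even, so we may evaluate the right sides at $-z$. Insert these bounds into $\Theta_j$ and $N_{(i)}$. For the second term of $\Theta_j$ use the first inequality in \eqref{eq:phi}. Formula \eqref{eq:coll}, applied given $\omega$, yields
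\[
\Theta_j\lesssim\E\big[\pi_{-j}\,I_\omega(Y_j;Y_{-j})\big],\qquad
N_{(i)}\lesssim\E\big[\one{|z_i|>L}\,\pi_{<i}\,\pi_{>i}\,I_\omega(Y_{<i};Y_{>i})\big].
\]

\emph{Step 3: summing over the ports.} Fix $\omega$, and let $\nu$ be the number of ports with $|z_j|>L$. At each of these ports the weights above are at most $2^{1-\nu}$, and the mutual informations are at most $D_\omega$. Since $\nu2^{1-\nu}\le1$, these ports contribute at most $D_\omega$ to either sum. At the remaining ports $\pi_{-j}\lesssim e^{-|\sigma|/8}$. By Lemma~\ref{lem:count} they contribute at most $K(1+|\sigma|)e^{-|\sigma|/8}D_\omega\lesssim D_\omega$. Taking expectations completes the proof.
\end{proof}

This completes the proof of Theorem~\ref{thm}. Let us state what it means for ensembles.

\begin{corollary}\label{cor}
Consider an irregular, protograph, multi-edge-type or spatially coupled ensemble with finite average degrees, with or without punctured bits. Suppose that its design rate is $(1-\delta)C$, and that density evolution drives the average entropy of all its variable nodes to zero. In the limit of large blocklengths, BP needs at least
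\[
\frac{\kappa\,(1-C)^{10}}{4\,\delta}
\]
iterations to reach an error probability $P_{\rm b}\leq1/2$ on the transmitted bits with $h_2(P_{\rm b})\le(1-C)/2$. Here $h_2$ is the binary entropy function in bits.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm} to a graph drawn from the ensemble, and bound $\zeta$ by $\frac1n\sum_vh_v^t$. For fixed $t$, the quantity $h_v^t$ is a bounded function of a computation tree of finite depth. Its averages therefore converge to the values given by the density evolution of the ensemble. Let first $n$ and then $t$ tend to infinity. By concavity of $h_2$ we have $h^\ell\le h_2(P_{\rm b})\le H(\dc)/2$.
\end{proof}

Since BP is optimal on a computation tree, the same bound holds for every symmetric message-passing decoder with the same number of rounds. Sason and Urbanke \cite{SU} showed that codes which achieve a fraction $1-\delta$ of capacity with vanishing bit error probability need $\Omega(\log(1/\delta))$ ones per information bit in any parity-check matrix. For unpunctured ensembles, a decoder which updates every edge in every iteration therefore computes $\Omega((1/\delta)\log(1/\delta))$ messages per information bit. This is the order conjectured in \cite{KM}.

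The theorem concerns density evolution, the design rate, and graphs built from binary repetition and parity-check nodes. It does not treat a pass over a long trellis as one iteration, and we have made no attempt to optimize $\kappa$. By Example~\ref{ex:bec} the order $1/\delta$ is exact for the BEC. For the other channels we prove only the lower bound.

\end{document}
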